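\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notat}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Highest weight vectors and resolutions\\ of homogeneous bundles on $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $3$. To give a homogeneous bundle on $\PP^2=\PP(V)$ is to give a representation of the stabilizer of a point in $SL(V)$. These representations need not be completely reducible, and they are hard to list. In 2004 Ottaviani and Rubei \cite{O-R} described the bundles through their minimal free resolutions
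$$0\to A\stackrel{\alpha}{\longrightarrow}B\to E\to 0 .$$
Such a resolution can always be chosen with $SL(V)$-invariant maps, and, as in \cite{O-R}, all resolutions below are understood to be of this kind. Ottaviani and Rubei determined which $A$, $B$ and $\alpha$ occur. The purpose of this note is to give a short proof of their theorem, which is stated in terms of the following matrices.

\begin{notat}\label{M}
For $p\ge q\ge r\ge0$ let $S^{p,q,r}V$ be the Schur module of the partition $(p,q,r)$, and put $S^{p,q}V=S^{p,q,0}V$. Given $q$ and $r$, fix nonzero invariant maps
$$\varphi_{\rho,p}:S^{p,q,r}V(p)\to S^{\rho,q,r}V(\rho)\qquad(\rho\ge p\ge q)$$
such that $\varphi_{\rho,p}=\varphi_{\rho,p'}\circ\varphi_{p',p}$ whenever $\rho\ge p'\ge p$. They exist, and each is unique up to a scalar (Remark \ref{cartan}). So the components of an invariant map
$$\gamma:\bigoplus_p A^p\otimes S^{p,q,r}V(c+p)\to\bigoplus_\rho B^\rho\otimes S^{\rho,q,r}V(c+\rho)$$
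have the form $M_{\rho,p}\otimes\varphi_{\rho,p}$ for $\rho\ge p$, and vanish for $\rho<p$. We write
$$M(\gamma):\bigoplus_pA^p\to\bigoplus_\rho B^\rho$$
for the linear map with blocks $M_{\rho,p}$, where $M_{\rho,p}=0$ for $\rho<p$.
\end{notat}

Here and in the theorem the sums are finite, and the multiplicity spaces $A^p,B^\rho,\dots$ are finite dimensional with trivial action.

\begin{theorem}[Ottaviani--Rubei]\label{main}
i) The bundles
$$A=\bigoplus_{p,q,i}A_i^{p,q}\otimes S^{p,q}V(i),\qquad B=\bigoplus_{p,q,i}B_i^{p,q}\otimes S^{p,q}V(i)$$
occur in a minimal free resolution $0\to A\to B\to E\to0$ of some homogeneous bundle $E$ on $\PP^2$ if and only if
\begin{equation}\label{ineq}
\sum_{p\ge\tilde p}\dim A^{p,q}_{c+p}\ \le\ \sum_{\rho>\tilde p}\dim B^{\rho,q}_{c+\rho}
\qquad\text{for all }c\in\mathbf Z\text{ and }q,\tilde p\in\mathbf N .
\end{equation}

ii) Let $\alpha:A\to B$ be an invariant map, where
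$$A=\bigoplus_{p,q,r}A^{p,q,r}\otimes S^{p,q,r}V(p+q+r),$$
$$B=\bigoplus_{p,q,r}B^{p,q,r}\otimes S^{p,q,r}V(p+q+r).$$
Let $\alpha_{q,r}$, respectively $\alpha_{p,q,r}$, be the block of $\alpha$ between the summands of $A$ and of $B$ with the given $q,r$, respectively $p,q,r$. Then $\alpha$ is the first map of a minimal free resolution of a homogeneous bundle if and only if every $M(\alpha_{q,r})$ is injective and every $M(\alpha_{p,q,r})$ is zero.
\end{theorem}

The only earlier proof known to us is the one in \cite[\S3]{O-R}, which has four steps. A computation with tableaux shows that the maps $\varphi_{\rho,p}$ are injective. Pieri's formula gives a vector killed by all the other invariant maps. Then a single block $\alpha_{q,r}$ is analysed, and finally the blocks are assembled by a triangularity argument.

We replace these four steps by one observation. At a point fixed by a Borel subgroup, the kernel of $\alpha$ is stable under that subgroup. So $\alpha$ is injective as soon as it is injective on the span of the highest weight vectors, and on this span $\alpha$ is exactly the direct sum of the matrices $M(\alpha_{q,r})$.

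The tools are classical, and they have been applied before to maps between two irreducible representations. Landsberg and Manivel \cite[\S3.2 and \S4.1]{L-M} deduce the injectivity of Cartan multiplication from the Borel--Weil theorem, and compute the kernel of a linear Pieri map. The closest work in method is that of Boralevi, Faenzi and Fr\u{a}\c{t}il\u{a} \cite{B-F-F} on matrices of constant corank one. They pass to modules over the Borel subgroup and use that an irreducible representation is generated, as such a module, by its lowest weight vector. This is the dual form of the fact used here.

We also give a short proof of the second theorem in the introduction of \cite{O-R}. It concerns the \emph{regular elementary} homogeneous bundles, namely those whose minimal free resolution is, up to a twist,
\begin{equation}\label{elem}
0\to S^{p,q}V(-s)\stackrel{\varphi}{\longrightarrow}W\otimes\OO\to E\to0
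\end{equation}
with $s>0$ and $W$ a representation of $SL(V)$.

\begin{theorem}[Ottaviani--Rubei]\label{simple}
The bundle $E$ in \eqref{elem} is simple if and only if both of the following hold:

a) $W$ is isomorphic to a submodule of $S^{p,q}V\otimes S^sV$, and $\varphi$ has a nonzero component in every irreducible summand of $W$;

b) $p=0$, or $W\not\simeq S^{p,q}V\otimes S^sV$.
\end{theorem}

In \cite[\S\S4--6]{O-R} this is derived from stability results, which are proved by computing slopes on the Bondal--Kapranov quiver; Rubei \cite{Ru} applies that method on $\PP^3$. We observe instead that the question is one about an invariant subalgebra of $\End(S^{p,q}V)$. By a result of Sage \cite{Sa}, which we reprove, such a subalgebra consists either of the scalars or of all endomorphisms. We do not treat the stability results of \cite{O-R}, nor its criterion for elementary bundles that are not regular.

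The note is organized as follows: \S2 recalls the standard facts that we use; \S3 proves Theorem \ref{main}; \S4, which is independent of \S3, proves Theorem \ref{simple}.

\section{Notation and preliminaries}

Fix a basis $e_1,e_2,e_3$ of $V$. Let $G=SL(V)$, let $T\subset G$ be the torus of matrices $\mathrm{diag}(t_1,t_2,t_3)$, and let $U\subset G$ be the group of unipotent upper triangular matrices. Representations are algebraic and finite dimensional. We use two textbook facts.

\begin{itemize}
\item \textbf{Highest weights} (see \cite[Lectures 14, 15]{F-H}). Representations of $G$ are completely reducible. The irreducible ones are the $S^{p,q,r}V$, and two of these are isomorphic exactly when their partitions differ by a multiple of $(1,1,1)$. The $U$-fixed vectors of $S^{p,q,r}V$ form a line, which is the weight space of the highest weight $t_1^pt_2^qt_3^r$. In any representation of $G$, a nonzero $U$-fixed weight vector generates an irreducible submodule.

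\item \textbf{The Lie--Kolchin theorem} (see \cite[\S17.5]{Hu}). Every nonzero representation of $U$ contains a nonzero $U$-fixed vector.
\end{itemize}

The points of $\PP(V)$ are the lines of $V$. A homogeneous bundle is a vector bundle with an action of $G$ lifting the action on $\PP(V)$. The point $x=[e_1]$ is fixed by $T$ and $U$, and we use $e_1\in\OO(-1)_x$ to identify each fibre $\OO(i)_x$ with $\CC$. On this fibre $U$ acts trivially and $T$ acts by $t_1^{-i}$.

For representations $X,Y$ of $G$ we have
\begin{equation}\label{hom}
\Hom\bigl(X(i),Y(i+s)\bigr)=\Hom(X\otimes S^sV,Y),
\end{equation}
which is zero for $s<0$. The bundle map corresponding to $\pi:X\otimes S^sV\to Y$ acts on the fibre at $x$ by $u\mapsto\pi(u\otimes e_1^s)$.

\begin{rem}\label{cartan}
Choose a highest weight vector $w_{p,q,r}$ in each $S^{p,q,r}V$, and let $s=\rho-p\ge0$. The vector $w_{p,q,r}\otimes e_1^s$ is fixed by $U$ and spans the weight space of $S^{p,q,r}V\otimes S^sV$ of the top weight $t_1^\rho t_2^qt_3^r$. So it generates the only copy of $S^{\rho,q,r}V$ in this tensor product. By \eqref{hom}, the invariant maps $S^{p,q,r}V(p)\to S^{\rho,q,r}V(\rho)$ form a line, and exactly one of them satisfies
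\begin{equation}\label{norm}
(\varphi_{\rho,p})_x(w_{p,q,r})=w_{\rho,q,r}.
\end{equation}
By uniqueness, these maps compose as required in Notation \ref{M}. Conversely, any system of maps as in Notation \ref{M} satisfies \eqref{norm} once we take $w_{p,q,r}=(\varphi_{p,q})_x(w)$, with $w$ a highest weight vector of $S^{q,q,r}V$. We may therefore assume \eqref{norm}.
\end{rem}

\section{Resolutions of homogeneous vector bundles}

Put $S=\mathrm{Sym}\,V^\vee$ and $\Gamma(E)=\bigoplus_kH^0(E(k))$. A minimal free resolution of a bundle $E$ is the sheafification of a minimal graded free resolution of the $S$-module $\Gamma(E)$. We begin with two standard remarks.

\begin{rem}\label{min}
a) Let $0\to A\stackrel{\alpha}{\to}B\to E\to0$ be exact, with $A$ and $B$ sums of line bundles. Since $H^1(A(k))=0$ for all $k$, the sequence stays exact after applying $\Gamma$. Hence it is a minimal free resolution if and only if \emph{all components of $\alpha$ between summands of equal twist vanish.}

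b) Every homogeneous bundle $E$ has a minimal free resolution with invariant maps, so Theorem \ref{main} covers all of them. We recall the reason (cf.\ \cite[\S3]{O-R}), although the proof below does not use it. Choose a $G$-stable graded complement $N$ to $S_+\Gamma(E)$ in $\Gamma(E)$, and sheafify the surjection $N\otimes S\to\Gamma(E)$ to get $B\to E$. The kernel $A$ has $H^1(A(k))=0$ for all $k$, so it is a sum of line bundles by Horrocks' criterion \cite{Ho}. The same choice of generators in the free module $\Gamma(A)$ writes $A$ as a sum of twisted representations.
\end{rem}

For a homogeneous bundle $F$, let
$$h(F)=(F_x)^U$$
be the space of $U$-fixed vectors in the fibre at $x$. As $T$ normalizes $U$, this is a representation of $T$. An invariant map $\alpha:A\to B$ restricts to a $T$-equivariant map $h(\alpha):h(A)\to h(B)$.

\begin{lemma}\label{key}
An invariant map $\alpha$ between homogeneous bundles is injective if and only if $h(\alpha)$ is injective. In that case its cokernel is a homogeneous bundle.
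\end{lemma}

\begin{proof}
Since $G$ acts transitively on $\PP^2$, the map $\alpha$ has constant rank. So its cokernel is a homogeneous bundle, and $\alpha$ is injective if and only if $\Ker\alpha_x=0$. Now $\Ker\alpha_x$ is a representation of $U$ whose space of fixed vectors is $\Ker h(\alpha)$. By the Lie--Kolchin theorem, one of these kernels vanishes if and only if the other does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $h(S^{p,q,r}V(i))$ is the line spanned by $w_{p,q,r}$, and $T$ acts on it by $t_1^{p-i}t_2^qt_3^r$. These vectors identify $h(A)$ and $h(B)$ with the sums of the multiplicity spaces of $A$ and of $B$. With such identifications, \eqref{norm} says that
$$h(\gamma)=M(\gamma)$$
for every $\gamma$ as in Notation \ref{M}.

\medskip
ii) The torus acts on $A^{p,q,r}\subset h(A)$ and on $B^{p,q,r}\subset h(B)$ by the character $(t_2/t_1)^q(t_3/t_1)^r$. Distinct pairs $(q,r)$ give distinct characters, and $h(\alpha)$ commutes with $T$. Therefore
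$$h(\alpha)=\bigoplus_{q,r}h(\alpha_{q,r})=\bigoplus_{q,r}M(\alpha_{q,r}).$$
By Lemma \ref{key}, $\alpha$ is injective, with a homogeneous bundle as cokernel, if and only if every $M(\alpha_{q,r})$ is injective.

Distinct partitions of the same size give nonisomorphic representations. So, by Schur's lemma, the only components of $\alpha$ between summands of equal twist that can be nonzero are the $\alpha_{p,q,r}$. By Remark \ref{min}a, the resolution is minimal if and only if every $M(\alpha_{p,q,r})$ is zero.

\medskip
i) Now $T$ acts on $A^{p,q}_{c+p}$ and on $B^{p,q}_{c+p}$ by $t_1^{-c}t_2^q$, and distinct pairs $(c,q)$ give distinct characters. So for every invariant $\alpha:A\to B$ we get, in the same way,
$$h(\alpha)=\bigoplus_{c,q}M(\alpha_{c,q}),\qquad
M(\alpha_{c,q}):\bigoplus_pA^{p,q}_{c+p}\to\bigoplus_\rho B^{\rho,q}_{c+\rho},$$
where $\alpha_{c,q}$ is the block of $\alpha$ with the given $c,q$.

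Suppose that $\alpha$ gives a minimal free resolution. Then $M(\alpha_{c,q})$ is injective by Lemma \ref{key}, and its blocks with $\rho=p$ vanish by Remark \ref{min}a. Thus it embeds $\bigoplus_{p\ge\tilde p}A^{p,q}_{c+p}$ in $\bigoplus_{\rho>\tilde p}B^{\rho,q}_{c+\rho}$, which gives \eqref{ineq}.

Conversely, assume \eqref{ineq}. For each $(c,q)$ list, with multiplicity, the summands $S^{p_j,q}V(c+p_j)$ of $A$ and $S^{\rho_j,q}V(c+\rho_j)$ of $B$, so that $p_1\ge p_2\ge\cdots$ and $\rho_1\ge\rho_2\ge\cdots$. For $\tilde p=p_j$ the left side of \eqref{ineq} is at least $j$, so $\rho_j$ exists and $\rho_j>p_j$. Define $\alpha$ by sending the $j$-th summand of the first list to the $j$-th summand of the second by $\varphi_{\rho_j,p_j}$. By \eqref{norm}, $h(\alpha)$ sends distinct basis vectors to distinct basis vectors, so it is injective. Every nonzero component of $\alpha$ raises the twist. By Lemma \ref{key} and Remark \ref{min}a, $\alpha$ gives a minimal free resolution of a homogeneous bundle.
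\end{proof}

If minimality is dropped, the same proof gives the companion statement of \cite[\S3]{O-R}: an injective invariant map $A\to B$ exists if and only if \eqref{ineq} holds with $\rho\ge\tilde p$ in place of $\rho>\tilde p$.

\section{Simplicity of regular elementary homogeneous bundles}

The next lemma is due to Sage \cite{Sa}, who states it for compact simple groups. An argument of the same type appears, in another context, in \cite{W-W}.

\begin{lemma}\label{sage}
Let $X$ be an irreducible representation of $G$, and let $\mathcal A\subset\End(X)$ be a subalgebra that contains the identity and is stable under conjugation by $G$. Then $\mathcal A=\CC$ or $\mathcal A=\End(X)$.
\end{lemma}

\begin{proof}
The group $G$ permutes the simple $\mathcal A$-submodules of $X$, so their sum is $X$. It also permutes the finitely many isotypic components of the $\mathcal A$-module $X$. Being connected, it preserves each of them, so there is only one. Burnside's theorem says that an algebra acting irreducibly on a finite dimensional complex vector space induces all its endomorphisms. Hence
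$$X=X_1\otimes X_2,\qquad\mathcal A=\End(X_1)\otimes1 .$$
The commutant $1\otimes\End(X_2)$ of $\mathcal A$ is $G$-stable too. So the spaces of traceless endomorphisms $\mathfrak{sl}(X_1)$ and $\mathfrak{sl}(X_2)$ are $G$-submodules of $\mathfrak{sl}(X)$, and multiplication embeds $\mathfrak{sl}(X_1)\otimes\mathfrak{sl}(X_2)$ equivariantly in $\mathfrak{sl}(X)$. By Schur's lemma, $\mathfrak{sl}(X)$ has no nonzero invariant.

Suppose that $\dim X_j>1$ for $j=1,2$. An element $\xi$ of $\mathfrak g=\mathfrak{sl}(V)$ acts on the matrix algebra $\End(X_j)$ as a derivation, hence as the bracket with a unique $\theta_j(\xi)\in\mathfrak{sl}(X_j)$. By uniqueness, $\theta_j:\mathfrak g\to\mathfrak{sl}(X_j)$ is linear and $G$-equivariant. It is nonzero, since otherwise $\mathfrak{sl}(X_j)$ would consist of invariants. As $\mathfrak g$ is irreducible, $\theta_j$ is injective. Then $\mathfrak{sl}(X)$ contains $\mathfrak g\otimes\mathfrak g$, in which the Killing form gives a nonzero invariant, a contradiction. So $\dim X_1=1$ or $\dim X_2=1$.
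\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Put $X=S^{p,q}V$, and let $\pi:X\otimes S^sV\to W$ be the nonzero invariant map corresponding to $\varphi$ under \eqref{hom}. By Pieri's formula \cite[Lecture 6]{F-H}, $X\otimes S^sV$ is multiplicity free. So condition a) says precisely that $\pi$ is surjective.

If $\pi$ is not surjective, write $W=\im\pi\oplus W'$ with $W'\ne0$. Then $E=E'\oplus(W'\otimes\OO)$, where $E'\neq0$ because $c_1(E')=s\dim X$. Thus $E$ is not simple.

Now let $\pi$ be surjective, with kernel $K$. Since $H^0(\OO(-s))=H^1(\OO(-s))=0$, we have $H^0(E)=W$, and every endomorphism of $E$ lifts uniquely to the resolution \eqref{elem}. So $\End(E)$ is the algebra of pairs $(a,b)\in\End(X)\times\End(W)$ with $b\circ\pi=\pi\circ(a\otimes1)$. Given $a$, such a $b$ exists if and only if $a\otimes1$ preserves $K$, and it is then unique. Therefore
$$\End(E)\simeq\mathcal A:=\{a\in\End(X)\mid(a\otimes1)K\subset K\}.$$
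As $K$ is $G$-stable, so is $\mathcal A$. By Lemma \ref{sage}, $\mathcal A=\CC$ or $\mathcal A=\End(X)$.

If $K=0$, then $\mathcal A=\End(X)$. Conversely, if $\mathcal A=\End(X)$, then $K=X\otimes Y$ for a subspace $Y\subset S^sV$. This subspace is $G$-stable, and it is proper because $\pi\ne0$. Hence $Y=0$ and $K=0$. So $E$ fails to be simple exactly when $K=0$ and $\dim X>1$, that is, exactly when b) fails.
\end{proof}

The dimension of $V$ enters this proof only through the vanishing of $H^1(\OO(-s))$. So Theorem \ref{simple} holds on $\PP^n$ for every $n\ge2$, with any irreducible representation $X$ in place of $S^{p,q}V$ and with ``$\dim X=1$'' in place of ``$p=0$''.

\end{document}
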